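\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbf B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\title{Sharp smoothing for the backscattering transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Bv=\sum_1^\infty B_Nv$ be the backscattering transform of a potential $v$ in odd dimension $n\ge3$. For every $N\ge2$ and $s>(n-4)/2$ we prove that the supremum of the number of derivatives gained by $B_N$ on $H_{(s)}\cap\mathcal E'$ is
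$$(N-1)\min\Big(s-\frac{n-4}2,\ \frac s2-\frac{n-5}4,\ 1\Big).$$
We also show that $B$ is entire analytic on $H_{(s)}\cap\mathcal E'$ for all these $s$, that is, in the whole range above the scaling exponent.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how many Sobolev derivatives are gained by each term in the power series of the backscattering transform.

We first recall the objects involved; see \cite{Me,BM} for details. Let $n\ge3$ be odd and $v\in C_0^\infty(\RR^n)$. Let $K_v(t)f$ be the solution of $(\partial_t^2-\Delta+v)u=0$ with Cauchy data $(0,f)$, and put $G=-\int_0^\infty K_v(t)v\dot K_0(t)\,dt$. The backscattering transform is
$$(Bv)(x)=v(x)+2^n\int v(x-y)G(x-y,x+y)\,dy .$$
For real $v$ it is the real part of the inverse Fourier transform of the backscattering data, apart from a contribution of the bound states. It has an expansion $Bv=v+\sum_2^\infty B_Nv$, with $B_N$ homogeneous of degree $N$.

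Set $m=(n-3)/2$. Belti\c t\u a and Melin \cite[Theorems 1.2 and 4.1]{BM} proved that $B_N$ maps $H_{(s)}\cap\mathcal E'$ to $H_{(s+a),\loc}$ when
$$s\ge m,\qquad a<N-1,\qquad a\le(N-1)(s-m).$$
We show that the correct gain for each additional factor $v$ is
\begin{equation}\label{kappa}
\kappa(s)=\begin{cases}
s-m+\frac12,& m-\frac12<s\le m,\\
\frac12(s-m+1),& m\le s\le m+1,\\
1,& s\ge m+1.
\end{cases}
\end{equation}
Below, $\|\cdot\|_{(s)}$ is the norm of $H_{(s)}(\RR^n)$, and $H_{(s)}(B(0,R))$ has the quotient norm. The next two theorems are the main results.

\begin{theorem}\label{main}
Let $s>(n-4)/2$, $a\ge0$, $R>0$ and $0<\theta<\min(\kappa(s),1/2)$. There is a constant $C=C(n,s,a,R,\theta)$ such that
$$\|B_Nv\|_{H_{(s+a)}(B(0,R))}\le C^NN^{-\theta N}\|v\|_{(s)}^N,\qquad v\in C_0^\infty(B(0,R)),$$
for every $N$ with $a<(N-1)\kappa(s)$.
\end{theorem}

In particular, each $B_N$ extends by continuity to $H_{(s)}\cap\mathcal E'$.

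\begin{theorem}\label{sharp}
Let $s>(n-4)/2$ and $N\ge2$. Assume that $a>(N-1)\kappa(s)$, or that $s=m+1$ and $a=N-1$. Then there is a real $v\in H_{(s)}$, supported in an arbitrarily small ball, such that $B_Nv\notin H_{(s+a),\loc}$.
\end{theorem}

Summing the estimates in Theorem~\ref{main} gives analyticity.

\begin{corollary}\label{anal}
If $s>(n-4)/2$, then $B$ has an entire analytic extension from $H_{(s)}\cap\mathcal E'$ to $H_{(s),\loc}$.
\end{corollary}

Together with an endpoint estimate for $B_2$, the theorems also show which singularities of $v$ can be read off from $Bv$.

\begin{corollary}\label{reg}
Let $s>(n-4)/2$. The statement
$$Bv-v\in H_{(s+a),\loc}\quad\text{for every }v\in H_{(s)}\cap\mathcal E'$$
is true if $a<\kappa(s)$ and false if $a>\kappa(s)$. When $s>m$ and $a=\kappa(s)$, it is true if and only if $s\ne m+1$.
\end{corollary}

For $n=3$, for example, potentials of any order $s>-1/2$ are allowed, and the gain is $(1+s)/2$ when $0<s<1$. A dilation argument shows that the threshold $(n-4)/2$ cannot be lowered. We do not decide the case $s=(n-4)/2$, nor the borderline $a=(N-1)\kappa(s)$ beyond the cases stated. Unlike \cite{BM}, we do not track the dependence on $R$. For $s>m$ one may take $\theta=1/2$ in Theorem~\ref{main}, by using \cite[Theorem 4.1]{BM} for large $N$.

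The paper is arranged as follows. Section~2 bounds the Fourier transform of $B_Nv$ by a positive integral. Section~3 contains the main new estimate, an $L^2$ bound for integrals over chains of points on concentric spheres in $\RR^3$. In Section~4 we slice $\RR^n$ into three-dimensional planes and deduce Theorem~\ref{main}. The counterexamples are in Section~5.

We add some comments on earlier work. The term $B_2$ was studied further in \cite{BM2}. Most other results concern the terms $Q_N$ of the Born series, to which our proofs also apply (see the final remark). For $n=3$ and $s\ge0$, Ruiz and Vargas \cite{RV} and Reyes and Ruiz \cite{RR} obtained every gain $a<1/2$ for $Q_2$, $Q_3$, $Q_4$ and for the whole series. Mero\~no \cite{M1} obtained $a<(N-1)\min(s-m,1)$ in all dimensions, and proved that $a\le\min(s-m+1/2,1)$ is necessary for $Q_2$. This left a gap of up to half a derivative. In \cite{M2} he showed that his necessary condition is sharp for $Q_2$ on radial potentials. Our theorems close the gap in odd dimensions. They show that his bound is the right one for $s\le m$, and that general potentials gain strictly less than radial ones for $m<s<m+1$. A related use of transversality, with a view to the Born series, appears in \cite{BBG}.

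We take the formula for $B_N$ and the estimate for $s\ge m+1$ from \cite{BM}. We also use the Stein--Tomas theorem, an angular Whitney decomposition of the kind used in \cite{TVV}, and a version of Knapp's example.

We write $\jb x=(1+|x|^2)^{1/2}$, and $\hat u$ or $\cF u$ for the Fourier transform. The relation $X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$. By $X\ll Y$ we mean that $X/Y$ is less than a sufficiently small constant. The $L^p$ norm is $\|\cdot\|_p$.

\section{A majorant for $B_N$}

Let $k_0(x;t)$ be the convolution kernel of $\sin(t|D|)/|D|$. It is supported where $|x|=t$. By \cite[Proposition 2.2]{BM}, $B_Nv=\BB_N(v,\dots,v)$, where
\begin{equation}\label{BN}
\BB_N(v_1,\dots,v_N)(x)=\int E_N(y_1,\dots,y_N)\prod_1^Nv_j(x-z_j)\,dy_1\cdots dy_N .
\end{equation}
Here $y_j=z_j-z_{j+1}$ for $j<N$, $y_N=z_1+z_N$, and
$$E_N=(-1)^{N-1}\int_{\RR_+^{N-1}}\dot k_0\Big(y_N;\sum t_j\Big)\prod_1^{N-1}k_0(y_j;t_j)\,dt .$$
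The distribution $E_N$ is homogeneous of degree $2(N-1)-nN$.

By a \emph{chain} we mean a sequence of \emph{vertices} $\xi_0=-\xi,\ \xi_1,\dots,\xi_{N-1},\ \xi_N=\xi$. Its \emph{sides} are the vectors $p_j=\xi_j-\xi_{j-1}$, $1\le j\le N$. Given functions $F_j\ge0$ and $\gamma\ge1$, put
\begin{gather*}
h_\gamma(r,\rho)=(\gamma+|r-\rho|)^{-1}(\gamma+r+\rho)^{-1},\\
M_{N,\gamma}(\xi)=\int\prod_1^{N-1}h_\gamma(|\xi_j|,|\xi|)\prod_1^NF_j(p_j)\,d\xi_1\cdots d\xi_{N-1}.
\end{gather*}

\begin{lemma}\label{major}
Let $v_j\in C_0^\infty(B(0,R))$ and $F_j=|\hat v_j|$. Choose $\chi\in C_0^\infty(\RR)$ equal to $1$ on $[0,2R]$, and set
$$r_\pm(r,\rho)=\int_0^\infty\chi(t)e^{\pm i\rho t}\frac{\sin tr}r\,dt .$$
Then $\BB_N\vec v$ is supported where $|x|\le NR$, and $\BB_N\vec v=(\BB_N^+\vec v+\BB_N^-\vec v)/2$, where
\begin{equation}\label{fourier}
(\cF\BB_N^\pm\vec v)(2\xi)=\frac{(-1)^{N-1}}{(2\pi)^{n(N-1)}}\int\prod_1^{N-1}r_\pm(|\xi_j|,|\xi|)\prod_1^N\hat v_j(p_j)\,d\xi_1\cdots d\xi_{N-1}.
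\end{equation}
The modulus of \eqref{fourier} is at most $C^NM_{N,1}(\xi)$. Moreover, $\BB_N\vec v$ agrees in $B(0,R)$ with a function $u$ such that $|\hat u(2\xi)|\le C^NM_{N,N}(\xi)$. The constant $C$ is independent of $N$ and $\vec v$.
\end{lemma}

\begin{proof}
In the support of the integrand in \eqref{BN} we have $t_j=|y_j|<2R$ for $j<N$, $|y_N|=\sum t_j$ and $|2x-y_N|<2R$. This gives the statement on the support, and allows us to insert $\prod\chi(t_j)$ in the definition of $E_N$.

If $E_N$ is replaced in \eqref{BN} by a compactly supported $E$, the Fourier transform of the result at $2\xi$ is
$$(2\pi)^{-n(N-1)}\int\hat E(\xi_1,\dots,\xi_{N-1},\xi)\prod\hat v_j(p_j)\,d\xi_1\cdots d\xi_{N-1};$$
see the proof of \cite[Lemma 4.3]{BM}. Writing $\cos(|\xi|\sum t_j)$ as a sum of two exponentials gives \eqref{fourier}.

The function $\Phi(x)=\int_0^\infty\chi(t)e^{ixt}dt$ satisfies $|\Phi|\lesssim\jb x^{-1}$ and $|\Phi'|\lesssim\jb x^{-2}$. Since $r_\pm=(\Phi(\pm\rho+r)-\Phi(\pm\rho-r))/(2ir)$, we get $|r_\pm|\lesssim h_1$.

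Finally, by \cite[Lemma 4.2 and Theorem 3.7]{BM}, the values of \eqref{BN} in $B(0,R)$ do not change when $E_N$ is replaced by a certain compactly supported $E_{N,4R}$, for which
$$|\cF E_{N,4R}|\le C^N\big(N/(4R\gamma)\big)^{2N+1}e^{8R\gamma}\prod_1^{N-1}h_\gamma(|\xi_j|,|\xi_N|),\qquad\gamma>0.$$
Take $\gamma=N$.
\end{proof}

It is shown in \cite{BM}, immediately before Lemma 4.5 there, that
$$\int\prod_1^{N-1}h_1(|\xi_j|,|\xi|)^2\prod_1^N\jb{p_j}^{-2s}\,d\xi_1\cdots d\xi_{N-1}\lesssim\jb\xi^{-2\sigma}$$
when $s\ge m+1$ and $\sigma<s+N-1$. For such $s$ and $\sigma$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{old}
\|\jb\cdot^\sigma M_{N,1}\|_2\lesssim\prod\|\jb\cdot^sF_j\|_2 .
\end{equation}

\section{The spherical integrals $I_N$}

In this section we work in $\RR^3$. We fix $N\ge2$ and $K\ge1$, and constants depend on $N$ and $K$ only. The sphere with centre $0$ and radius $r$ carries the measure $\delta(|\eta|^2-r^2)\,d\eta$. Coordinates in an orthonormal frame $e_1,e_2,e_3$ are written as superscripts.

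We begin with a single side of a chain. Let $S,S'$ be two such spheres, with radii in $[1/K,K]$. For $E\subset S\times S'$, let $\cN(E)$ be the best constant in
$$\Big|\int_EF(\eta'-\eta)f(\eta)g(\eta')\Big|^2\le\cN(E)\,\|F\|_{L^2(\RR^3)}^2\|f\|_{L^2(S)}^2\|g\|_{L^2(S')}^2 .$$
The Stein--Tomas theorem \cite{St} says that $f\mapsto\cF(f\,d\sigma)$ is bounded from $L^2(\mathbb S^2)$ to $L^4(\RR^3)$. With Plancherel's formula it gives
\begin{equation}\label{ST}
\cN(S\times S')\lesssim1 .
\end{equation}
We write $\om=\eta/|\eta|$ and $\om'=\eta'/|\eta'|$.

\begin{lemma}\label{side}
Let $0<\ep<1$. Assume that, on $E$,
\begin{gather*}
|\om^1|+\ep\sim a,\quad|\om^2|+\ep\sim b,\quad|\om'^1|+\ep\sim a',\quad|\om'^2|+\ep\sim b',\\
|\om\cdot\om'|\ge\tau,\qquad|\om\times\om'|\ge\nu .
\end{gather*}
Then $\cN(E)$ is bounded by a constant times each of the following:
\begin{itemize}
\item[(i)] $(b/b')^{1/2}$;
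\item[(ii)] $\big(ab/(a'b')\big)^{1/2}$;
\item[(iii)] $\tau^{-1/2}\big(a'b/(ab')\big)^{1/2}$;
\item[(iv)] $\min(b,b')/\nu$, provided that $\max(b,b')\ll\nu$;
\item[(v)] $b/a$, provided that $\max(a',b')\ll a$.
\end{itemize}
The same holds with the two spheres, or with $e_1$ and $e_2$, interchanged.
\end{lemma}

\begin{proof}
For fixed $p$, the points $\eta\in S$ with $\eta'=\eta+p\in S'$ form a circle, which is an orbit of the flow $\dot\eta=\eta\times p=\eta\times\eta'$. The product of the two delta functions is arc length divided by $4|\eta\times\eta'|$. By the Cauchy--Schwarz inequality, $\cN(E)$ is therefore at most the supremum over $p$ of the time that $(\eta,\eta+p)$ spends in $E$ during one period.

Put $J=\om\times\om'$. We have $|\dot\eta^i|=|\dot\eta'^i|\sim|J^i|$, and a nonconstant coordinate takes each value at most twice on a circle. Hence
\begin{equation}\label{time}
\cN(E\cap\{|J^1|\ge y\})\lesssim\frac{\min(a,a')}y,\qquad
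\cN(E\cap\{|J^2|\ge y\})\lesssim\frac{\min(b,b')}y .
\end{equation}
Here $J^1=\om^2\om'^3-\om^3\om'^2$ and $J^2=\om^3\om'^1-\om^1\om'^3$. In (iv) we have $|J^1|+|J^3|\lesssim\max(b,b')$, so that $|J^2|\gtrsim\nu$. In (v) we have $|\om'^3|\sim1$, so that $|J^2|\gtrsim a$. Both follow from \eqref{time}.

(i) By \eqref{ST} we may assume that $b\ll b'$. By \eqref{time} we may assume that $|J^2|\le y=(bb')^{1/2}$. Let a bar denote projection on $e_2^\perp$, and let $\vartheta$ be the polar angle of $\bar\eta$. Then $|\bar\eta|\sim1$ and
$$|\dot\vartheta|\sim|e_2\cdot(\eta\times\dot\eta)|=\big|(e_2\cdot\eta)(\eta\cdot\eta')-(e_2\cdot\eta')|\eta|^2\big|\sim b' .$$
Thus the time spent in $E$ with $\vartheta$ in a given interval of length $O(y)$ is $O(y/b')$, which is the required bound.

Now $|\bar\eta\times\bar p|=|\bar\eta\times\bar\eta'|\lesssim y$, and one of $\bar p,\bar\eta'$ has length $\gtrsim1$. On the part of $E$ where $|\bar p|\gtrsim1$, the vector $p$ confines $\vartheta$ to two intervals of length $O(y)$, and we are done. On the other part, the polar angles of $\bar\eta$ and $\bar\eta'$ agree modulo $\pi$ up to $O(y)$. We split this part by restricting $\vartheta$ to intervals of length $y$. The corresponding subsets of $S$ are disjoint, and those of $S'$ have bounded overlap. The estimates therefore add up by the Cauchy--Schwarz inequality.

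(ii) This follows from (i) unless $a\ll a'$ and $b\ll b'$. In that case $|\om^3|\sim1$, $|J^1|\sim b'$ and $|J^2|\sim a'$. By \eqref{time}, $\cN(E)\lesssim\min(a/b',b/a')$.

(iii) This follows from (i) unless $a'/a\ll\tau$ and $b/b'\ll\tau$. In that case $|\om^3\om'^3|\ge\tau/2$. Hence $|J^1|\gtrsim b'|\om^3|$ and $|J^2|\gtrsim a|\om'^3|$, so that $|J^1J^2|\gtrsim ab'\tau$. Choose $y_1,y_2$ with $y_1y_2=ab'\tau$ and $a'/y_1=b/y_2$. At each point of $E$ we have $|J^1|\gtrsim y_1$ or $|J^2|\gtrsim y_2$, and \eqref{time} applies.
\end{proof}

Let $t_1,\dots,t_{N-1}\in\RR$ and $t_0=t_N=0$. Put $\rho=|\xi|$ and $\rho_j=(\rho^2+t_j)^{1/2}$, and let $S_j$ be the sphere of radius $\rho_j$. For Borel functions $F_j\ge0$ define
$$I_N(\xi)=\int_{S_1\times\dots\times S_{N-1}}\prod_1^NF_j(p_j)$$
if $\rho_0,\dots,\rho_N$ all lie in $[1/K,K]$, and $I_N(\xi)=0$ otherwise.

\begin{theorem}\label{chain}
There is a constant $C=C(N,K)$ such that, for $0<\ep<1/2$,
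$$\|I_N\|_2\le C|\log\ep|^C\prod_1^N\|F_j\|_2+C\ep^{1/2}\prod_1^N\|F_j\|_\infty .$$
\end{theorem}

In the proof, Lemma~\ref{side} gives an estimate on each sphere $|\xi|=\rho$, with a constant $Q$ that may be large. We show that the sides of the chain then confine $\rho$ to a set of measure $O(1/Q)$.

\begin{proof}
We may assume that $\|F_j\|_2=1$. Put $\om_j=\xi_j/\rho_j$ and $D=|\det(\om_N,\om_1,\om_{N-1})|$.

\emph{Step 1: a first decomposition.} Discard the chains for which some $|\om_{j-1}\times\om_j|$ or $|\om_{j-1}\cdot\om_j|$ is less than $\ep$. If $N\ge3$, discard also those with $D<\ep$. For each $\xi$ the discarded chains have measure $O(\ep^{1/2})$, which accounts for the last term in the theorem.

We shall split the remaining chains into $O(|\log\ep|^C)$ \emph{pieces}, and prove that $\|I\|_2\lesssim1$ for the integral $I$ over each nonempty piece. Let $c>0$ be a small constant. On each piece we require that
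$$\nu_j\le|\om_{j-1}\times\om_j|<2\nu_j,\qquad\tau_j\le|\om_{j-1}\cdot\om_j|<2\tau_j\qquad(1\le j\le N)$$
with fixed dyadic numbers $\nu_j,\tau_j$. We also fix the set of $j$ for which $|p_j|\ge c$, and call these sides \emph{large}. Since $\sum p_j=2\xi$, there is at least one large side.

Let $\tau=\min\tau_j$ and $\mu=\max\nu_j$. Let $d$ be the third largest of the $\nu_j$, with $d=0$ if $N=2$. We use $|\om\times\om'|$ as a distance on the projective plane, in which $\om_0=\om_N$.

Suppose that $d\le c\mu$. Then there are two indices $l<l'$ with $\nu_l\sim\nu_{l'}\sim\mu$, and $\nu_j\le d$ for all other $j$. We call the vertices with $l\le j<l'$ \emph{inner}, and the others \emph{outer}. The outer $\om_j$ are within $O(d)$ of $\om_N$. The inner ones are within $O(d)$ of each other, at distance $\sim\mu$ from $\om_N$.

If, in addition, no side other than $p_l,p_{l'}$ is large, we call the piece \emph{triangular}. We split a triangular piece into $O(1)$ parts, so that for each $\xi$ the vector $\om_l$ stays in a set of diameter $c\mu$. Let $p=p_l$ and $q=p_{l'}$ be taken from two chains of such a part with the same $\xi$. Then $-\om_{l-1}$ and $\om_{l'}$ are $\om_N+O(c\mu)$, and radii change by less than $c$ along the sides that are not large. Hence
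\begin{equation}\label{tri}
|p_\perp|\sim\mu,\qquad p_\perp+q_\perp=O(c\mu),\qquad(p+q)\cdot\om_N=2\rho+O(c).
\end{equation}
Here $\perp$ denotes projection on $\xi^\perp$, and the constants do not depend on $c$. In particular $|p\times q|=|p\times(p+q)|\sim\mu$.

We shall use the following observation. For fixed $p_1,p_N$, the conditions $p_1-\xi\in S_1$ and $\xi-p_N\in S_{N-1}$ are affine in $\xi$. They define a line with direction $p_1\times p_N$. The product of the two delta functions is the measure $ds/(4|p_1\times p_N|)$, where $s$ is arc length on that line. Since $|\det(\om_N,p_1,p_N)|\sim D$,
\begin{equation}\label{line}
\frac{D\,ds}{|p_1\times p_N|}\sim|d\rho| .
\end{equation}

Consider a triangular piece with $l=1$ and $l'=N$. This covers the case $N=2$. By \eqref{ST}, $I(\xi)^2$ is at most a constant times $\iint F_1(p_1)^2F_N(p_N)^2$, where $\xi_1$ and $\xi_{N-1}$ run independently over the values that they take in the piece. Now fix $p_1,p_N$ and integrate in $\xi$. By \eqref{tri}, $|p_1\times p_N|\sim\mu$, and $\xi$ is within $O(\mu)$ of the line spanned by the longer of $p_1,p_N$. So $\xi$ runs over a segment of length $O(\mu)$, and $\|I\|_2\lesssim1$.

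From now on $N\ge3$. The substitution $\xi_j\mapsto-\xi_{N-j}$ reverses the order of the sides, so we may assume that $l'<N$ in every triangular piece.

\emph{Step 2: sectors and boxes.} We fix the dyadic size $\phi$ of the angle between the lines spanned by $(\xi_1)_\perp$ and $(\xi_{N-1})_\perp$. Then $\ep\le D\sim\nu_1\nu_N\phi$. After a further splitting into $O(1)$ parts, the pair of directions of these lines lies, for each $\xi$, in a union $\bigcup_i\Theta_i\times\Theta_i'$. Here the $\Theta_i$ are disjoint arcs, the $\Theta_i'$ are disjoint arcs, and
\begin{equation}\label{whitney}
\operatorname{diam}(\Theta_i\cup\Theta_i')\lesssim\phi,\qquad\operatorname{dist}(\Theta_i,\Theta_{i'}')\gtrsim\phi\quad\text{for all }i,i'.
\end{equation}
To $(\xi,i)$ we attach a frame with $e_3=\om_N$ and with $e_1$ in a direction of $\Theta_i$. The last splitting fixes dyadic numbers
$$a_j\sim|\om_j^1|+\ep,\qquad b_j\sim|\om_j^2|+\ep\qquad(1\le j\le N-1).$$
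Put $w_j=a_jb_j$. Then $a_j,b_j\lesssim\mu$, $w_1\lesssim\nu_1^2\phi$ and $w_{N-1}\lesssim\nu_N^2\phi$.

Consider the chains of the piece that belong to $(\xi,i)$. Let $P_j=P_j(\xi,i)$ be the set of their $j$th sides. For $2\le j\le N-1$, let $\cN_j$ be the supremum over $(\xi,i)$ of $\cN(E)$, where $E$ is the set of their pairs $(\xi_{j-1},\xi_j)$. Put
$$Q=(w_1w_{N-1})^{-1/2}\prod_2^{N-1}\cN_j .$$
Let $f_i=(1_{P_1}F_1)(p_1)$ on $S_1$ and $f_i'=(1_{P_N}F_N)(p_N)$ on $S_{N-1}$. Composing the operators attached to the middle sides, we obtain
$$I(\xi)\lesssim(Q\nu_1\nu_N\phi)^{1/2}\sum_i\|f_i\|_2\|f_i'\|_2\prod_2^{N-1}\|F_j\|_{L^2(P_j(\xi,i))}.$$
Apply the Cauchy--Schwarz inequality in $i$. By \eqref{whitney}, $\nu_1\nu_N\phi\lesssim D$ on the support of $f_i\otimes f'_{i'}$ for all $i,i'$. Hence
$$I(\xi)^2\lesssim Q\sum_{i,i'}\Big(\int_{S_1\times S_{N-1}}D\,f_i^2\,f_{i'}'^2\Big)\prod_2^{N-1}\int_{P_j(\xi,i)}F_j^2 .$$
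We integrate first in $\xi$, with $p_1,\dots,p_N$ fixed, and use \eqref{line}. The result is
\begin{equation}\label{QDelta}
\|I\|_2^2\lesssim Q\Delta .
\end{equation}
Here $\Delta$ is the supremum over $(p_1,\dots,p_N)$ of the measure of the set of admissible $\rho$. We call $\rho$ \emph{admissible} if, for some $\xi$ with $|\xi|=\rho$ and some $i,i'$,
$$p_j\in P_j(\xi,i)\quad(j<N),\qquad p_N\in P_N(\xi,i').$$

The rest of the proof is symmetric in $e_1,e_2$. When $d\le c\mu$ we may therefore assume that $a_j\sim\mu$ at the inner vertices. In that case we put $b_*=\max b_j$, and let $a_*$ be the largest $a_j$ at an outer vertex. If there is no outer vertex with $1\le j\le N-1$, we put $a_*=0$.

\emph{Step 3: bounds for $\Delta$.} We have
$$|p_j|^2=2\rho^2+t_{j-1}+t_j-2\rho_{j-1}\rho_j\,\om_{j-1}\cdot\om_j,$$
so $\Delta\lesssim\tau$. The same identity gives $|p_j|^2=(\rho_j\pm\rho_{j-1})^2+O(\nu_j^2)$ for one of the signs. Also
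$$\frac d{d\rho}(\rho_j\pm\rho_{j-1})^2=\pm\frac{2\rho}{\rho_j\rho_{j-1}}(\rho_j\pm\rho_{j-1})^2 .$$
It follows that $\Delta\lesssim\nu_j^2$ whenever $p_j$ is large. Since $\mu\sim1$ unless $\tau\sim1$, we conclude that
\begin{equation}\label{D1}
\Delta\lesssim\mu^2\tau .
\end{equation}

Next we claim that
\begin{equation}\label{D2}
\Delta\lesssim d^2+b_*^2+\mu a_*\qquad\text{if }d\le c\mu\text{ and }b_*\le c\mu .
\end{equation}
If the piece is not triangular, it has a large side with $\nu_j\le d$, and the claim follows. Assume that it is triangular, and fix $p=p_l$ and $q=p_{l'}$. Let $\alpha$ be the angle between $p$ and $-\xi_{l-1}$, and $\beta$ the angle between $q$ and $\xi_{l'}$. The numbers $p\cdot\xi_{l-1}$ and $q\cdot\xi_{l'}$ are determined by $p$, $q$ and the $t_j$. Thus $\alpha$ and $\beta$ are functions of $\rho$, with $\rho_{l-1}\cos\alpha$ and $\rho_{l'}\cos\beta$ constant. At an admissible $\rho$, \eqref{tri} gives
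\begin{equation}\label{deriv}
\frac{d(\alpha+\beta)}{d\rho}=\frac{\rho\cot\alpha}{\rho_{l-1}^2}+\frac{\rho\cot\beta}{\rho_{l'}^2}=\frac{2+O(c)}{|p_\perp|}\gtrsim\frac1\mu .
\end{equation}

Since $l'<N$, the sides $p$ and $q$ belong to the same $(\xi,i)$. Their second coordinates in its frame are $O(b_*)$. Rotate the frame about $e_3$, by an angle $O(b_*/\mu)$, so that the shorter of $p,q$ lies in $e_2^\perp$. The four unit vectors $p/|p|$, $q/|q|$, $-\om_{l-1}$, $\om_{l'}$ now have second coordinates $O(b_*)$. The last two have first coordinates $O(a_*+b_*^2/\mu)$.

Project these vectors on $e_2^\perp$ and normalize them. This changes their inner products by $O(b_*^2)$. The angles $\alpha$, $\beta$ and $\angle(p,q)$ have sines $\gtrsim\mu$, so they change by $O(b_*^2/\mu)$. By \eqref{tri}, $e_3$ lies in the convex cone spanned by the projections of $p$ and $q$. Therefore
$$\alpha+\beta=\angle(p,q)+O(a_*+b_*^2/\mu)$$
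at every admissible $\rho$. The derivative in \eqref{deriv} is an algebraic function of $\rho$ of bounded degree, so the lower bound in \eqref{deriv} defines a union of $O(1)$ intervals. In each of them the admissible $\rho$ have measure $O(\mu a_*+b_*^2)$. This proves \eqref{D2}.

\emph{Step 4: bounds for $Q$.} Applying Lemma~\ref{side}(ii) from both ends of the chain, we get
\begin{equation}\label{tel}
Q\lesssim(w_iw_j)^{-1/2}\prod_{i<k\le j}\cN_k,\qquad1\le i\le j\le N-1 .
\end{equation}
Below, (i)--(v) refer to Lemma~\ref{side}.

\emph{Case A: $d>c\mu$.} By \eqref{QDelta} and \eqref{D1}, it suffices to show that $Q\lesssim\tau^{-1/2}\mu^{-2}$. By the pigeonhole principle there is an $r$ with $\mu\lesssim r\ll c\mu$ such that each $\max(a_j,b_j)$ is either $\ge r$ or $\ll r$. Call the vertex \emph{far} or \emph{near} accordingly, and count $\xi_0,\xi_N$ as near. Choose three sides with $\nu_j>c\mu$, and let $k$ be the middle index. Each of the three has a far endpoint.

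Suppose that $\xi_{k-1}$ and $\xi_k$ are both far. Put $\bar a=\max(a_{k-1},a_k)$ and $\bar b=\max(b_{k-1},b_k)$. By \eqref{tel}, (ii) and (iii),
$$Q\lesssim(w_{k-1}w_k)^{-1/2}\cN_k\lesssim\tau^{-1/2}(\bar a\bar b)^{-1}.$$
This suffices unless one of $\bar a,\bar b$ is $\ll r$, say $\bar b$. Then $a_{k-1},a_k\ge r$, and (iv) gives $Q\lesssim\mu^{-2}$.

Otherwise there is a near vertex between two far ones. Choose far vertices $\xi_i,\xi_j$ with $j\ge i+2$ and only near vertices between them. By (v), $\cN_{i+1}\lesssim w_i/\mu^2$ and $\cN_j\lesssim w_j/\mu^2$. Now \eqref{tel} and \eqref{ST} give $Q\lesssim(w_iw_j)^{1/2}\mu^{-4}\lesssim\mu^{-2}$.

\emph{Case B: $d\le c\mu$.} Here $\tau_k\sim1$ for $k\ne l,l'$. We first prove that
\begin{equation}\label{Q1}
Q\lesssim\tau^{-1/2}(\mu b_*)^{-1}.
\end{equation}
Let $b_j=b_*$. If $\xi_j$ is inner, take $i=j$ in \eqref{tel}. If $j\ge l'$, take $i=l'-1$ and use (iii) for $i<k\le j$. This gives
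$$Q\lesssim(w_iw_j)^{-1/2}\tau^{-1/2}\Big(\frac{a_jb_i}{a_ib_j}\Big)^{1/2}=\frac{\tau^{-1/2}}{a_ib_j}.$$
The case $j<l$ is symmetric, so \eqref{Q1} holds. If $b_*>c\mu$, then \eqref{Q1} and \eqref{D1} finish the proof. Assume therefore that $b_*\le c\mu$.

If $a_*>0$, let $\xi_j$ be an outer vertex with $a_j=a_*$, say with $j\ge l'$. By (iv), $\cN_{l'}\lesssim(b_{l'-1}b_{l'})^{1/2}/\mu$. By (i), $\prod_{l'<k\le j}\cN_k\lesssim(b_j/b_{l'})^{1/2}$. Hence \eqref{tel}, with $i=l'-1$, gives
\begin{equation}\label{Q2}
Q\lesssim\mu^{-3/2}a_*^{-1/2}.
\end{equation}

Finally, let $d=\nu_k$ with $k\ne l,l'$. If this side joins outer vertices, then $d\lesssim a_*+b_*$. If it joins inner vertices and $b_*\ll d$, then \eqref{tel} and (iv) give $Q\lesssim(\mu d)^{-1}$. Together with \eqref{Q1} and \eqref{Q2}, this shows that in every case
$$Q\lesssim\tau^{-1/2}\mu^{-1}(d^2+b_*^2+\mu a_*)^{-1/2}.$$
The geometric mean of \eqref{D1} and \eqref{D2} now gives $Q\Delta\lesssim1$.
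\end{proof}

\section{Upper bounds for $B_N$ in Sobolev spaces}

Put
$$[F]_s=\|\jb\cdot^sF\|_2+\|\jb\cdot^sF\|_\infty .$$
If $v\in C_0^\infty(B(0,R))$, then $[\hat v]_s\le C_{R,s}\|v\|_{(s)}$. Indeed, $\hat v(p)$ is the pairing of $v$ with $\psi e^{-ip\cdot x}$ for a fixed cut-off $\psi$, and $\|\psi e^{-ip\cdot x}\|_{(-s)}\lesssim\jb p^{-s}$. For $\la\ge1$ let $A_\la=\{\xi\in\RR^n:\la\le|\xi|<2\la\}$.

\begin{proposition}\label{dyadic}
Let $m-\frac12<s\le m$ and $0<\theta<\kappa(s)$. Assume that $[F_j]_s\le1$ for all $j$. Then, for $N\ge1$ and $\la\ge1$,
\begin{align}
\|M_{N,1}\|_{L^2(A_\la)}&\le C_N\la^{-s-(N-1)\theta},\label{E1}\\
\|M_{N,1}\|_{L^2(A_\la)}&\le C^N\la^{C-N\theta},\label{E2}\\
\|\jb\cdot^sM_{N,\la}\|_{L^2(|\xi|\le\la)}&\le C^N\la^{-(N-1)\theta}.\label{E3}
\end{align}
Here $C=C(n,s,\theta)$, while $C_N$ also depends on $N$.
\end{proposition}

We first treat the part $M_N^\circ$ of $M_{N,1}$ where $\la/2\le|\xi_j|\le4\la$ for all $j$.

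\begin{lemma}\label{resonant}
The estimates \eqref{E1} and \eqref{E2} hold for $M_N^\circ$.
\end{lemma}

\begin{proof}
We may assume that $N\ge2$ and that $F_j(p)=0$ for $|p|>8\la$. Put $\ell=\log(4\la)$. If $V\subset\RR^n$ is a three-dimensional subspace, we write $p=(p',p'')\in V\times V^\perp$ and $G_j(p'')=\|F_j(\cdot,p'')\|_{L^2(V)}$. Since $\dim V^\perp=2m$,
\begin{equation}\label{G}
\|G_j\|_1\lesssim\ell^{1/2}\|\jb\cdot^mF_j\|_2\lesssim\ell^{1/2}\la^{m-s}.
\end{equation}
When $n=3$ the variable $p''$ is absent.

By compactness there are a finite family of subspaces $V$ and a number $c_N>0$ such that any $N$ unit vectors all have projections of length $\ge c_N$ on some member of the family. Also, some side of the chain has length $\ge2\la/N$. We may therefore fix $V$ and $k$, restrict the integral to the set where $|\xi_j'|\sim\la$ for all $j$, and assume that $\|G_k\|_2\lesssim\la^{-s}$.

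Fix $\xi''$ and the $\xi_j''$, and let $t_j=|\xi_j'|^2-|\xi'|^2$. Then $|t_j|\le16\la^2$ and
$$h_1(|\xi_j|,|\xi|)\le\big(\la+\big|t_j+|\xi_j''|^2-|\xi''|^2\big|\big)^{-1}.$$
The integral of the right-hand side with respect to $t_j$ is $O(\ell)$. For fixed $t_j$, the integral over the $\xi_j'$ is a dilate of $I_N$. The dilation multiplies the first term in Theorem~\ref{chain} by
$$\la^{3/2}\la^{N-1}\la^{-3N/2}=\la^{-(N-1)/2}.$$
Take $\ep=(4\la)^{-A}$ with $A$ large. By Minkowski's inequality, the $L^2$ norm of our integral with respect to $\xi'$ is at most a constant times
$$\ell^{C'}\la^{-(N-1)/2}(G_1*\dots*G_N)(2\xi'')+\la^{C'-A/2},$$
with $C'$ independent of $A$. We apply Young's inequality with $G_k\in L^2$ and the other $G_j$ in $L^1$. Since $\kappa(s)=\frac12-(m-s)$, \eqref{G} gives \eqref{E1}.

To prove \eqref{E2}, fix $\xi\in A_\la$. Let $T_j$ be the operator on $L^2(\la/2\le|\eta|\le4\la)$ with kernel
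$$h_1(|\eta|,|\xi|)^{1/2}F_j(\zeta-\eta)\,h_1(|\zeta|,|\xi|)^{1/2}.$$
We slice as above, but only for the two vectors $\eta,\zeta$, so that the constants do not depend on $N$. On each pair of spheres in $V$, a dilate of \eqref{ST} bounds the operator with kernel $F_j(\zeta-\eta)$ by $C\la^{-1/2}G_j(\zeta''-\eta'')$. The Cauchy--Schwarz inequality in the squared radii costs a factor $\ell$. Young's inequality in $V^\perp$ then gives
$$\|T_j\|\le C\ell\la^{-1/2}\max_V\|G_j\|_1\le C\la^{-\theta}.$$
Since $M_N^\circ(\xi)\le\|F_1\|_2\|F_N\|_2\prod_2^{N-1}\|T_j\|$ and $\|F_j\|_2\lesssim\la^{|s|}$, \eqref{E2} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dyadic}]
Let $w(p)=(\la+|p|)^{-2}$. We claim that
\begin{equation}\label{merge}
[F*(wG)]_s\le C\la^{-\theta}[F]_s[G]_s .
\end{equation}
Put $t=s+2-\theta$. Then $t>n/2\ge|s|$ and $\|\jb\cdot^twG\|_2\lesssim\la^{-\theta}[G]_s$. The $L^2$ part of \eqref{merge} follows from the product rule $H_{(s)}\cdot H_{(t)}\subset H_{(s)}$. The $L^\infty$ part follows from $\jb p^s\lesssim\jb{p-q}^s\jb q^{|s|}$ and the Cauchy--Schwarz inequality.

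Let $\xi\in A_\la$. Split $M_{N,1}$ into $2^{N-1}$ terms, according to which vertices lie in the shell $\la/2\le|\eta|\le4\la$. Suppose that $\xi_i$ and $\xi_j$ lie in it and that the vertices between them do not. For $i<k<j$ we have
$$h_1(|\xi_k|,|\xi|)\lesssim(\la+|\xi_k|)^{-2}\lesssim w(\xi_k-\xi_i).$$
Integration over these vertices replaces $F_{i+1},\dots,F_j$ by the single function
$$F_j*\big(w\,(F_{j-1}*\cdots*(wF_{i+1}))\big)$$
of $\xi_j-\xi_i$. By \eqref{merge}, each vertex removed in this way contributes a factor $C\la^{-\theta}$. Lemma~\ref{resonant}, applied to the shorter chain, gives \eqref{E1} and \eqref{E2}.

If $|\xi|\le\la$, then $h_\la(|\xi_k|,|\xi|)\lesssim w(\xi_k-\xi_0)$ for every $k$. All the intermediate vertices can then be removed, which proves \eqref{E3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first fix $N$ and show that
\begin{equation}\label{global}
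\|\BB_N^\pm\vec v\|_{(s+a)}\lesssim\prod\|v_j\|_{(s)},\qquad v_j\in C_0^\infty(B(0,R)),\quad a<(N-1)\kappa(s).
\end{equation}
For $s\le m$ this follows from Lemma~\ref{major}: sum \eqref{E1} over dyadic $\la$, with an exponent close to $\kappa(s)$, and use \eqref{E3} with $\la=1$. For $s\ge m+1$ it follows from \eqref{old}. The function $\kappa$ is affine on $[m,m+1]$, so the remaining cases follow by multilinear complex interpolation \cite[Theorem 4.4.1]{BL}. We apply it to $\vec v\mapsto\BB_N^\pm(\psi v_1,\dots,\psi v_N)$, where $\psi\in C_0^\infty$ equals $1$ on $B(0,R)$, using the two known cases in a larger ball.

It remains to consider large $N$. Apply Proposition~\ref{dyadic} with $\min(s,m)$ in place of $s$, and with the given $\theta$. For $|\xi|\le N$ use \eqref{E3} with $\la=N$. For $\la=2^kN$, $k\ge0$, use \eqref{E2} and $M_{N,N}\le M_{N,1}$. When $N\theta\ge C+|s|+a+1$ these bounds can be summed, and we get
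$$\|\jb\cdot^{s+a}M_{N,N}\|_2\le C^NN^{-\theta N}\|v\|_{(s)}^N$$
with a new constant $C$. The last assertion of Lemma~\ref{major} completes the proof.
\end{proof}

We end this section with the endpoint estimate needed for Corollary~\ref{reg}.

\begin{proposition}\label{endpoint}
If $s>m$ and $s\ne m+1$, then \eqref{global} holds for $N=2$ and $a=\kappa(s)$.
\end{proposition}

\begin{proof}
Let $[F_j]_s\le1$. For $\xi\in A_\la$,
$$M_{2,1}(\xi)\le\int\frac{F_1(p)F_2(q)}{\la+|p\cdot q|}\,dp,\qquad q=2\xi-p .$$
By symmetry we may assume that $|p|\le|q|$. To the part where $|p|\ge\la/4$ we apply \eqref{E1} with $m$ in place of $s$. Its norm in $L^2(A_\la)$ is $O(\la^{m-2s-\theta})$ for every $\theta<1/2$. This is more than enough, since $s-m+\frac12>\kappa(s)$.

In the remaining part $|q|\sim\la$. Split it dyadically, so that $\jb p\sim\mu$ and $\la+|p\cdot q|\sim\la L$, and regard each term as a bilinear map $L^2\times L^2\to L^2$. For fixed $q$, and also for fixed $\xi$, the vector $p$ runs over a set of volume $O(L\mu^{n-1})$. Schur's test shows that the norm is $O(\la^{-1}L^{-1/2}\mu^{m+1})$.

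When $\mu\gg\la^{1/2}$ we need a second bound. Write $p=r\om$ and $q=q'+t\om$, with $|\om|=1$ and $q'\perp\om$. Then $|t|\le T$, where $T\sim\la L/\mu$. For fixed $(\om,t)$ the map $(r,q')\mapsto p+q$ is an isometry. Let $\|H\|_2=1$, and apply the Cauchy--Schwarz inequality first in $(r,q')$ and then in $(\om,t)$. On the region considered this gives
\begin{align*}
\iint|H(p+q)|F_1(p)F_2(q)\,dp\,dq&\lesssim(T\mu^{n-1})^{1/2}\|F_1\|_2\Big(\iint_{|q\cdot\om|\le T}F_2(q)^2\,dq\,d\om\Big)^{1/2}\\
&\lesssim T\mu^{m+1}\la^{-1/2}\|F_1\|_2\|F_2\|_2 .
\end{align*}
So the norm is also $O(\la^{-1/2}\mu^m)$.

Summing over $L$ and $\mu$, we bound the remaining part by $\|F_2\|_{L^2(|q|\sim\la)}$ times
$$\sum_{\mu\le\la^{1/2}}\la^{-1}\mu^{m+1-s}+\sum_{\mu>\la^{1/2}}\la^{-1/2}\mu^{m-s}\log(2\mu^2/\la)\lesssim\la^{-\kappa(s)}.$$
Multiply by $\la^{s+\kappa(s)}$, square, and sum over dyadic $\la$. The region $|\xi|\le1$ is covered by \eqref{E3}.
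\end{proof}

\section{Lower bounds for $B_N$}

We test $\BB_N$ on potentials concentrated in a thin tube, one of which oscillates along its axis. Let $\mathbf S_N$ be the symmetrization of $\BB_N$, and write $y=(y',y_n)$. Choose $U,W\in C_0^\infty(B(0,R))$, with $y_n>0$ on the support of $U$ and $y_n<0$ on the support of $W$. Fix $0\le\beta<1/2$. For large $\la$ put
\begin{gather*}
\mu=\la^\beta,\qquad Ly=(\mu y',y_n),\qquad Z(y')=\int W(y',t)\,dt,\\
w(x)=W(Lx),\qquad g(x)=e^{2i\la x_n}U(Lx).
\end{gather*}

\begin{lemma}\label{limit}
There is a constant $c_N\ne0$ such that, for every $z\in\RR^n$,
$$\lim_{\la\to\infty}\mu^{n-1}\la^{N-1}\big(\cF\mathbf S_N(g,w,\dots,w)\big)(2\la e_n+Lz)=c_N\,\cF(UZ^{N-1})(z).$$
\end{lemma}

\begin{proof}
Consider \eqref{fourier} with $2\xi=2\la e_n+Lz$, with $g$ in the $k$th place and $w$ in the others. Substitute $\xi_j=-\xi+L\eta_j$ for $j<k$, and $\xi_j=\xi-L\eta_j$ for $j\ge k$, so that $\eta_0=\eta_N=0$. Then $\prod\hat v_j(p_j)\,d\xi_1\cdots d\xi_{N-1}$ becomes
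$$\mu^{1-n}\,\hat U(z-\eta_{k-1}-\eta_k)\prod_{j<k}\hat W(\eta_j-\eta_{j-1})\prod_{j>k}\hat W(\eta_{j-1}-\eta_j)\,d\eta_1\cdots d\eta_{N-1}.$$
Since $\mu^2/\la\to0$, we have $|\xi|-|\xi_j|\to\eta_j\cdot e_n$. Hence
$$2\la\,r_\pm(|\xi_j|,|\xi|)\to\pm i\int_0^\infty\chi(t)e^{\pm it\,\eta_j\cdot e_n}\,dt .$$
The left-hand side is $O(1)$ if $|\xi_j|\ge\la/2$. Otherwise it is $O(\la)$, and $|\eta_j|\gtrsim\la^{1/2}$. So it is always $O(\jb{\eta_j}^2)$.

By dominated convergence, $\mu^{n-1}(2\la)^{N-1}$ times \eqref{fourier} tends to
$$(\mp i)^{N-1}\cF(UA^\pm_{k-1}A^\pm_{N-k})(z),$$
where
$$A_0^\pm=1,\qquad A_j^\pm(y)=\int_0^\infty\chi(t)(WA^\pm_{j-1})(y\pm te_n)\,dt .$$
On the support of $U$ we have $A_j^+=0$ for $j\ge1$, and $A_j^-=Z^j/j!$. Summation over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $R>0$, and let $X$ be the closure in $H_{(s)}$ of the real functions in $C_0^\infty(B(0,R))$. By \eqref{global} and Lemma~\ref{major}, $\mathbf S_N$ is continuous from $X^N$ to $H_{(s)}$, and its values are supported in a fixed ball.

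Assume that $B_Nv\in H_{(s+a),\loc}$ for every $v\in X$. By polarization, $\mathbf S_N$ maps $X^N$ to $H_{(s+a)}$. The closed graph theorem in each variable, followed by the uniform boundedness principle, gives
\begin{equation}\label{assumed}
\|\mathbf S_N\vec v\|_{(s+a)}\le C\prod\|v_j\|_{(s)} .
\end{equation}
By multilinearity this extends to complex $v_j\in C_0^\infty(B(0,R))$.

Lemma~\ref{limit} shows that $\mathbf S_N\vec v\ne0$ for some $\vec v$. Replace each $v_j$ by $v_j(\la\,\cdot)$. By the homogeneity of $E_N$, the function $\mathbf S_N\vec v$ is replaced by $\la^{-2(N-1)}(\mathbf S_N\vec v)(\la\,\cdot)$. Letting $\la\to\infty$ in \eqref{assumed}, we get $s+a-n/2-2(N-1)\le N(s-n/2)$, that is,
\begin{equation}\label{scaling}
a\le(N-1)(s-m+\tfrac12).
\end{equation}
This proves the theorem when $s\le m$.

Let $s>m$. As $\la\to\infty$, the quantity $\la^{-s}\mu^{m+1}\|g\|_{(s)}$ tends to a constant times $\|U\|_2$. Also $\|w\|_{(s)}\le\mu^{s-m-1}\|W\|_{(s)}$. Lemma~\ref{limit}, Fatou's lemma and \eqref{assumed} therefore give
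\begin{equation}\label{knapp}
\|UZ^{N-1}\|_2\le C\|U\|_2\|W\|_{(s)}^{N-1}\liminf_{\la\to\infty}\la^{(N-1)(1+\beta(s-m-1))-a},
\end{equation}
with $C$ independent of $U$ and $W$. Choose $U,W$ so that the left-hand side is nonzero. Then the exponent of $\la$ must be nonnegative. Taking $\beta=0$ gives $a\le N-1$, and letting $\beta\to1/2$ gives $a\le(N-1)(s-m+1)/2$. Thus $a\le(N-1)\kappa(s)$.

Finally, let $s=m+1$ and $a=N-1$. Since $U$ is arbitrary, \eqref{knapp} implies that $|Z(0)|\le C\|W\|_{(s)}$. Take $W(y)=\varphi(y')\psi(y_n)$, where $\psi$ is fixed and $\int\psi=1$. We obtain $|\varphi(0)|\le C\|\varphi\|_{((n-1)/2)}$ for all $\varphi\in C_0^\infty(\RR^{n-1})$ supported near the origin. This is the endpoint Sobolev inequality, which is false.
\end{proof}

The derivation of \eqref{scaling} from \eqref{assumed} works for every $s>-n/2$. Hence no estimate with $a=0$ holds when $-n/2<s<(n-4)/2$.

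\begin{proof}[Proof of Corollary~\ref{reg}]
By Theorem~\ref{main}, $\sum_{N\ge3}B_Nv\in H_{(s+a),\loc}$ for every $a<2\kappa(s)$. The assertions therefore follow from those for $B_2$ in Theorem~\ref{main}, Theorem~\ref{sharp} and Proposition~\ref{endpoint}.
\end{proof}

\begin{remark}
By Huygens' principle, $r_+(|D|,\rho)$ acts between functions supported in $B(0,R)$ as the outgoing resolvent $(-\Delta-(\rho+i0)^2)^{-1}$. Thus $\BB_N^+(v,\dots,v)$ is the term $Q_N(v)$ of the Born series in \cite{M1}. The upper bounds \eqref{global} and Proposition~\ref{endpoint} were proved for this term. By \eqref{E2}, the sum of the $Q_N(v)$ over large $N$ converges in any given Sobolev space, once the frequencies in a sufficiently large ball are removed. The positive statements of Corollary~\ref{reg} therefore hold for the Born approximation, modulo smooth functions.

Lemma~\ref{limit} also holds for the symmetrization of $\BB_N^+$, if the positions of $U$ and $W$ are interchanged. So the estimate $\|Q_N(v)\|_{(s+a)}\lesssim\|v\|_{(s)}^N$ on $C_0^\infty(B(0,R))$ fails when $a>(N-1)\kappa(s)$.
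\end{remark}

\end{document}
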